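\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\cL{{\mathcal{L}}}
\def\cO{{\mathcal{O}}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[An optimal numerical characterization of abelian subvarieties]{On an optimal numerical characterization of abelian subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Auffarth, the divisor classes attached to abelian subvarieties of a principally polarized abelian variety $(A,\cL)$ of dimension $n$ are characterized by their $n$ intersection numbers with $\cL$. We prove that the first four numbers suffice, for every polarization and in every characteristic. More precisely, the least number of them that characterizes subvarieties of dimension $u$ is $\min\{u,2\}+\min\{n-u,2\}$. For nef classes we determine all the sets of intersection numbers that suffice. We also prove a conjecture of Auffarth on the quotient $\NS(A)/\Z[\cL]$, and show that for $n\geq3$ simplicity is determined by the cubic intersection form but not by the quadratic one.
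\end{abstract}

\maketitle

\section{Introduction}

Deciding whether an abelian variety is simple is a problem that goes back to the reduction of abelian integrals to elliptic ones. Covers of curves and group actions produce many abelian subvarieties, but they need not produce all of them, and so it is useful to have a criterion that depends only on the N\'eron-Severi group. Bauer \cite{Bauer} gave one in terms of nef thresholds. Criteria in terms of intersection numbers have the advantage of being explicit polynomial equations, and they have been used to decompose period matrices \cite{RR} and to detect split abelian surfaces \cite{KK}.

The model for such criteria is the following result from \cite{Kani}.

\begin{theorem}[Kani]
On a principally polarized abelian surface $(A,\cL)$, taking numerical classes gives a bijection between
\begin{enumerate}
\item elliptic subgroups of degree $d$
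\item primitive classes $\alpha\in\NS(A)$ with $(\alpha\cdot\cL)=d$ and $(\alpha^2)=0$.
\end{enumerate}
\end{theorem}

Auffarth extended this to elliptic curves in any dimension in \cite{Auff1}, and to all abelian subvarieties in \cite{Auff2}. For a polarized abelian variety $(A,\cL)$ of dimension $n$ and $\alpha\in\NS_\Q(A):=\NS(A)\otimes\Q$, we normalize the intersection numbers by setting
$$e_r(\alpha):=\binom nr\frac{(\alpha^r\cdot\cL^{n-r})}{(\cL^n)}\quad(0\leq r\leq n),\qquad e_r(\alpha):=0\quad(r>n).$$
An abelian subvariety $X$ with exponent $d$ and norm endomorphism $N_X$ defines the classes $\delta_X:=\frac1d[N_X^*\cL]$ and $\alpha_X:=\frac1d\delta_X$.

\begin{theorem}[Auffarth]\label{auffarth}
On a principally polarized abelian variety (ppav) of dimension $n$ over an algebraically closed field, $X\mapsto\delta_X$ is a bijection between
\begin{enumerate}
\item $u$-dimensional abelian subvarieties of exponent $d$
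\item primitive classes $\alpha\in\NS(A)$ with $e_r(\alpha)=\binom urd^r$ for $1\leq r\leq n$.
\end{enumerate}
\end{theorem}

Auffarth, Lange and Rojas \cite{ALR} then treated arbitrary polarizations over $\C$, characterizing the classes $\alpha_X$ by the equations $e_r(\alpha)=\binom ur$ for $1\leq r\leq n$. Both results impose $n$ equations, of degrees $1,\ldots,n$.

Our aim is to find out how many of these equations are needed, and which ones may be chosen. Throughout, $1\leq u\leq n-1$ and
$$\kappa:=\min\{u,2\}+\min\{n-u,2\}\leq4.$$

\begin{theorem}\label{main}
On any polarized abelian variety $(A,\cL)$ of dimension $n$ over an algebraically closed field, $X\mapsto\alpha_X$ is a bijection between
\begin{enumerate}
\item $u$-dimensional abelian subvarieties
\item classes $\alpha\in\NS_\Q(A)$ with $e_r(\alpha)=\binom ur$ for $1\leq r\leq\kappa$.
\end{enumerate}
Moreover, Theorem~\ref{auffarth} holds with $1\leq r\leq\kappa$ in place of $1\leq r\leq n$, and with $1\leq r\leq2$ if $d=1$.
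\end{theorem}

There is no triple $(n,u,d)$ for which these ranges can be shortened (Proposition~\ref{initial}). One could still hope to do better with indices that are not consecutive. Given $n$ and $u$, call a nonempty set $S\subseteq\{1,\ldots,n\}$ \emph{sufficient} if, on every polarized abelian variety of dimension $n$, each rational class with $e_r(\alpha)=\binom ur$ for all $r\in S$ equals $\alpha_X$ for some $X$ of dimension $u$. Sufficiency for a restricted kind of class is defined in the same way.

\begin{theorem}\label{sets}
Let $S\subseteq\{1,\ldots,n\}$ be nonempty.
\begin{enumerate}
\item If $S$ is sufficient, then $|S\cap[1,u+2]|\geq\kappa$.
\item If $S\subseteq[1,u+2]$, then $S$ is sufficient for the classes with $e_r(\alpha)\geq0$ for all $r<\max S$ if and only if $|S|\geq\kappa$.
\item $S$ is sufficient for nef classes if and only if $|S\cap[1,u+1]|\geq\min\{u,2\}+1$.
\end{enumerate}
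Moreover, there is a $d_0$, depending only on $u$, with the following property. If one of the three inequalities on the size of $S$ fails and $d\geq d_0$, then the corresponding counterexample can be taken to be $\frac1d\alpha$, with $\alpha$ a primitive class on a complex ppav.
\end{theorem}

Thus the least size of a sufficient set is exactly $\kappa$. Taking $u=2$ in (1), we also see that for $n\geq4$ a set is sufficient for all $u$ if and only if it contains $\{1,2,3,4\}$. Parts (2) and (3) come from Theorem~\ref{alternation}, in which the equations are relaxed to four inequalities of alternating direction. For $u=1$, sufficiency in (3) is contained in \cite[\S2]{Auff1}.

As an application we prove the conjecture, made at the end of \cite[\S2]{Auff2}, that no congruence condition is needed to recognize abelian subvarieties in $\NS(A)/\Z[\cL]$ (Corollary~\ref{conjecture}). We also find the degree that is needed when intersections between different classes are allowed.

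\begin{theorem}\label{forms}
Let $n\geq3$.
\begin{enumerate}
\item The group $\NS(A)$, the class $[\cL]$ and the cubic form $\alpha\mapsto(\alpha^3\cdot\cL^{n-3})$ determine the classes $\alpha_X$ and the dimensions of the corresponding abelian subvarieties.
\item There are two complex ppavs of dimension $n$, one simple and one not, and an isomorphism between their N\'eron-Severi groups that preserves the polarization and the quadratic form $\alpha\mapsto(\alpha^2\cdot\cL^{n-2})$.
\end{enumerate}
\end{theorem}

It was observed in \cite[\S3]{Auff1} that the direct analogue of Kani's quadratic criterion fails in higher dimension. Part (2) rules out every criterion based on this quadratic form.

Our proofs start from the characteristic polynomial used in \cite{Auff2} and \cite{ALR}, and exploit the reality of its roots. Section 2 rests on the classical fact that a distribution supported on two points is determined by four moments. Real-rooted polynomials with prescribed leading coefficients have been studied by Arnold, Givental and Kostov; see \cite{RS} for general linear conditions. To handle arbitrary coefficients, we prove in Section 3 a unimodality property related to Newton's inequalities. The counterexamples are constructed in Section 4 using period matrices.

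\section{Abelian subvarieties and four intersection numbers}

Let $(A,\cL)$ be a polarized abelian variety of dimension $n$ over an algebraically closed field. We write $\phi_\alpha:A\to A^\vee$ for the homomorphism defined by a class $\alpha$, and $\dagger$ for the Rosati involution. We use the following facts from \cite[\S\S16, 19--21]{Mum}. The map $\varphi:\alpha\mapsto\phi_\cL^{-1}\phi_\alpha$ identifies $\NS_\Q(A)$ with the elements of $\End_\Q(A)$ fixed by $\dagger$. The algebra $\End_\Q(A)$ acts faithfully on the rational Tate module $V_\ell A$, where $\ell$ is a prime different from the characteristic. The characteristic polynomial of $g$ on this space is $\deg(t-g)$, and it has integer coefficients if $g\in\End(A)$. Finally, $\Tr(gg^\dagger)>0$ for $g\neq0$.

For $\alpha\in\NS_\Q(A)$, define
$$P_\alpha(t):=\frac{((t[\cL]-\alpha)^n)}{(\cL^n)}=\sum_{r=0}^n(-1)^re_r(\alpha)t^{n-r}=\prod_{i=1}^n(t-\lambda_i),\qquad p_r(\alpha):=\sum_{i=1}^n\lambda_i^r.$$
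Riemann-Roch gives $\deg\phi_\beta=((\beta^n)/n!)^2$, so the characteristic polynomial of $\varphi(\alpha)$ is $P_\alpha^2$.

If $\iota:X\hookrightarrow A$ is an abelian subvariety, its \emph{exponent} $d$ is the exponent of $\ker\phi_{\cL|_X}$. The element $\varepsilon_X:=\iota\phi_{\cL|_X}^{-1}\iota^\vee\phi_\cL$ is a symmetric idempotent with image $X$, and the \emph{norm endomorphism} is $N_X:=d\varepsilon_X$. Hence $\varphi(\alpha_X)=d^{-2}N_X^\dagger N_X=\varepsilon_X$.

The next proposition is essentially in \cite{Auff2} and \cite{ALR}. We include a proof that covers every polarization and characteristic.

\begin{proposition}\label{dictionary}
Let $\alpha\in\NS_\Q(A)$.
\begin{enumerate}
\item The roots of $P_\alpha$ are real.
\item $P_\alpha=t^{n-u}(t-1)^u$ if and only if $\alpha=\alpha_X$ for an abelian subvariety $X$ of dimension $u$, which is then unique.
\item If $\cL$ is principal and $\alpha\in\NS(A)$, then $P_\alpha\in\Z[t]$.
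\end{enumerate}
\end{proposition}

\begin{proof}
Put $g=\varphi(\alpha)$. The form $\Tr(x^2)$ is positive definite on the commutative algebra $\Q[g]\otimes\R$. No nontrivial sum of squares vanishes in this algebra, so it is a product of copies of $\R$. The minimal polynomial of $g$ therefore has simple real roots, which proves (1).

If $P_\alpha=t^{n-u}(t-1)^u$, it follows that $g^2=g$, and the image $X$ of $g$ has dimension $u$. We have $\varepsilon_Xg=g$ and $g\varepsilon_X=\varepsilon_X$. Applying $\dagger$ to the second equality gives $g=\varepsilon_X$. Conversely, $\varepsilon_X$ determines $X$ and acts on $V_\ell A$ as a projection of rank $2\dim X$. This proves (2).

In (3) we have $g\in\End(A)$, so the $\lambda_i$ are algebraic integers, and $P_\alpha$ has rational coefficients.
\end{proof}

Theorem~\ref{main} is a consequence of the following statement.

\begin{theorem}\label{four}
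If $\alpha\in\NS_\Q(A)$ satisfies $e_r(\alpha)=\binom ur$ for $1\leq r\leq\kappa$, then $P_\alpha=t^{n-u}(t-1)^u$. If $\cL$ is principal and $\alpha\in\NS(A)$, it is enough to assume this for $r=1,2$.
\end{theorem}

\begin{proof}
By Newton's identities, the hypothesis says that $p_r(\alpha)=u$ for $1\leq r\leq\kappa$. Since $p_1=u$, we only need to show that each $\lambda_i$ is $0$ or $1$. If $\kappa=4$, this follows from
$$\sum_i\lambda_i^2(\lambda_i-1)^2=p_4-2p_3+p_2=0.$$
Let $\kappa=3$, so that $u=1$ or $u=n-1$. If $u=1$, then $p_2=1$ gives $\lambda_i\leq1$, and we conclude from $\sum\lambda_i^2(1-\lambda_i)=p_2-p_3=0$. If $u=n-1$, the same argument applies to the numbers $1-\lambda_i$, whose first three power sums equal $1$. If $\kappa=2$, then $n=2$ and all coefficients of $P_\alpha$ are prescribed.

For the last assertion, put $\nu_i=\lambda_i^2-\lambda_i+1>0$. Then $\sum\nu_i=n$, and $\prod\nu_i$ is a positive integer because $P_\alpha\in\Z[t]$. The inequality between the arithmetic and geometric means forces $\nu_i=1$ for all $i$.
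\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first bijection follows from Theorem~\ref{four} and Proposition~\ref{dictionary}. In the principal case, Theorem~\ref{four} applied to $\frac1d\alpha$ shows that the shortened list of equations implies all $n$ equations of Theorem~\ref{auffarth}.
\end{proof}

For $\cL$ principal, the forms
$$q_r(\alpha):=-\frac{1}{(r-1)n!}\Big(\big(n!\,\alpha-(\alpha\cdot\cL^{n-1})[\cL]\big)^r\cdot\cL^{n-r}\Big),\qquad2\leq r\leq n,$$
were introduced in \cite{Auff1}. They do not change when a rational multiple of $[\cL]$ is added to $\alpha$. Expanding, we see that $q_r$ is a nonzero multiple of $e_r$ plus a polynomial in $e_1,\ldots,e_{r-1}$. Its value at $e_m=\binom umd^m$ $(1\le m\le r)$ has the form $f(u,r)d^r$, and $f(u,r)$ is the constant written out at the end of \cite[\S2]{Auff2}.

The following bijection is stated there using all of $q_2,\ldots,q_n$ and the extra condition $(\alpha\cdot\cL^{n-1})\equiv(n-1)!ud\pmod{n!}$, which is conjectured to be unnecessary. The conjecture was known for $u=1$ by \cite{Auff1}.

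\begin{corollary}\label{conjecture}
On a ppav, $X\mapsto\delta_X\bmod\Z[\cL]$ is a bijection between
\begin{enumerate}
\item $u$-dimensional abelian subvarieties of exponent $d$
\item primitive elements of $\NS(A)/\Z[\cL]$ with $q_r=f(u,r)d^r$ for $2\leq r\leq\kappa$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $\delta_X=a[\cL]+m\gamma$ with $\gamma\in\NS(A)$, $a\in\Z$ and $m\geq1$. Then $-a/m$ is a root of the monic integer polynomial $P_\gamma$. Thus $m$ divides $a$, and $m=1$ because $\delta_X$ is primitive. The map is therefore well defined. It is injective since $e_1(\delta_X+a[\cL])=ud+an$.

Let $\alpha$ represent an element of the second set, and put $c=(e_1(\alpha)-ud)/n$ and $\beta=\alpha-c[\cL]$. Then $e_1(\beta)=ud$ and $q_r(\beta)=q_r(\alpha)$, so by induction $e_r(\beta)=\binom urd^r$ for $r\leq\kappa$. Theorem~\ref{four} gives $P_\beta=t^{n-u}(t-d)^u$. Hence $c$ is a rational root of $P_\alpha$, and so it is an integer. It follows that $\beta$ is a primitive element of $\NS(A)$, and Theorem~\ref{main} applies.
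\end{proof}

\begin{proof}[Proof of Theorem~\ref{forms}(1)]
Evaluating the cubic form at $\alpha+t[\cL]$ recovers $e_1,e_2,e_3$, and therefore the polynomial function $\Psi:=3p_2-2p_3$ on $\NS_\Q(A)$. Since $p_r(\alpha)=\frac12\Tr(\varphi(\alpha)^r)$, the derivative of $\Psi$ at $\alpha$ in the direction $\beta$ is
$$3\Tr\big((\varphi(\alpha)-\varphi(\alpha)^2)\varphi(\beta)\big).$$
We may choose $\beta$ with $\varphi(\beta)=\varphi(\alpha)-\varphi(\alpha)^2$. By positivity of the trace, $\alpha$ is a critical point of $\Psi$ if and only if $\varphi(\alpha)$ is idempotent. The classes $\alpha_X$ are thus exactly the rational critical points of $\Psi$, and $\dim X=e_1(\alpha_X)$.
\end{proof}

\section{Arbitrary sets of intersection numbers}

The main result of this section allows any four indices up to $u+2$.

\begin{theorem}\label{alternation}
Let $1\leq r_1<r_2<r_3<r_4\leq u+2$. Suppose that $\alpha\in\NS_\Q(A)$ satisfies $e_r(\alpha)\geq0$ for $r<r_4$ and
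$$e_{r_1}(\alpha)\leq\binom u{r_1},\quad e_{r_2}(\alpha)\geq\binom u{r_2},\quad e_{r_3}(\alpha)\leq\binom u{r_3},\quad e_{r_4}(\alpha)\geq\binom u{r_4}.$$
Then $\alpha=\alpha_X$ for an abelian subvariety $X$ of dimension $u$.
\end{theorem}

The proof needs some notation and three lemmas. Fix a class $\alpha$ and put
$$F(z):=\sum_re_r(\alpha)z^r=\prod_i(1+\lambda_iz),\qquad m:=\deg F,\qquad a_r:=F^{(r)}(0)=r!\,e_r(\alpha).$$
By Proposition~\ref{dictionary}, the desired conclusion is $F=(1+z)^u$. We call $F$ a \emph{pure power} if $F=(1+\mu z)^m$ for some $\mu$. By Rolle's theorem, all nonzero derivatives of $F$ have only real roots.

\begin{lemma}\label{basic}
Let $G$ be a non-constant real polynomial with only real roots. If $G(x)\neq0=G'(x)$, then $G(x)G''(x)<0$. In particular:
\begin{enumerate}
\item Every multiple root of $G'$ is a root of $G$.
\item If $a_0,\ldots,a_N\geq0$, then $a_r>0$ for $r\leq\min\{m,N-1\}$.
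\end{enumerate}
\end{lemma}

\begin{proof}
If the $z_i$ are the roots of $G$, then $G''(x)/G(x)=(G'/G)'(x)=-\sum(x-z_i)^{-2}<0$. This also gives (1). If $r\leq\min\{m,N-1\}$ were the first index with $a_r=0$, taking $G=F^{(r-1)}$ would give $a_{r-1}a_{r+1}<0$. This proves (2).
\end{proof}

Suppose that $a_r,a_{r+1}>0$. Write $F^{(r)}=a_r\prod_{i=1}^{m-r}(1+\mu_iz)$, where the $\mu_i$ are real and nonzero, and put $\pi_j=\sum\mu_i^j$. Then $\pi_1=a_{r+1}/a_r>0$ and
$$F^{(r+1)}/F^{(r)}=\pi_1-\pi_2z+\pi_3z^2-\pi_4z^3+\cdots.$$
Inverting this series, we obtain
$$h_r:=F^{(r)}/F^{(r+1)}=x_r+y_rz+s_rz^2+w_rz^3+\cdots,$$
where
$$x_r=\frac1{\pi_1}>0,\qquad y_r=\frac{\pi_2}{\pi_1^2}=1-\frac{a_ra_{r+2}}{a_{r+1}^2}>0,\qquad w_r=\frac1{\pi_1^4}\sum_i\mu_i^2(\pi_1\mu_i-\pi_2)^2.$$
We will study the numbers
$$D_r:=r+\frac1{y_r}.$$
The Cauchy-Schwarz inequality gives $D_r\leq m$. Each of the equalities $D_r=m$ and $w_r=0$ holds exactly when all the $\mu_i$ coincide. If $r\leq m-2$, repeated use of Lemma~\ref{basic}(1) shows that this happens if and only if $F$ is a pure power.

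The key point is that the sequence $D_r$ is unimodal.

\begin{lemma}\label{unimodal}
Suppose that $F$ is not a pure power, that $0\leq i<j<l$, and that $a_0,\ldots,a_{l+1}>0$. If $D_i\geq D_j$, then $D_j>D_l$.
\end{lemma}

\begin{proof}
Let $0\leq r<l$. Since $a_{r+2}>0$, we have $y_r<1$ and $r\leq m-2$, and hence $w_r>0$. Differentiating $h_r$ gives $h_{r+1}(1-h_r')=h_r$. The coefficients of $z$ and $z^2$ in this identity yield
\begin{align}
(1-y_r)y_{r+1}&=y_r+2x_{r+1}s_r,\label{first}\\
(1-y_r)s_{r+1}&=(1+2y_{r+1})s_r+3x_{r+1}w_r.\label{second}
\end{align}
By \eqref{first},
$$D_r-D_{r+1}=\frac{2x_{r+1}s_r}{y_ry_{r+1}},$$
which has the sign of $s_r$. By \eqref{second}, $s_r\geq0$ implies $s_{r+1}>0$. If $D_i\geq D_j$, then $s_r\geq0$ for some $r$ with $i\leq r<j$. Therefore $s_j,\ldots,s_{l-1}>0$, and $D_j>D_l$.
\end{proof}

\begin{lemma}\label{rolle}
Let $0=r_0<r_1<\cdots<r_\nu\leq u$ with $\nu\geq2$. Suppose that $a_r>0$ for $r\leq r_\nu$, and that $(-1)^i\big(e_{r_i}(\alpha)-\binom u{r_i}\big)\geq0$ for all $i$. Then there are indices $0\leq j_0<\cdots<j_{\nu-2}\leq r_\nu-2$ such that $(-1)^i(D_{j_i}-u)\geq0$ for all $i$.
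\end{lemma}

\begin{proof}
Put $c_r=\log\big(e_r(\alpha)/\binom ur\big)$ for $r\leq r_\nu$, so that $(-1)^ic_{r_i}\geq0$. For each $i<\nu$ there is then a $k_i\in[r_i,r_{i+1})$ with $(-1)^i(c_{k_i}-c_{k_i+1})\geq0$. Repeating the argument with the sequence $c_r-c_{r+1}$, we find for each $i<\nu-1$ a $j_i\in[k_i,k_{i+1})$ with $(-1)^i(c_{j_i}-2c_{j_i+1}+c_{j_i+2})\geq0$. Finally,
$$c_j-2c_{j+1}+c_{j+2}=\log(1-y_j)-\log\Big(1-\frac1{u-j}\Big)$$
has the sign of $D_j-u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alternation}]
We have $a_0,\ldots,a_{r_4}\geq0$. Since $r_2\leq u$, we have $a_{r_2}>0$. Thus $m\geq r_2$, and $a_0,\ldots,a_{r_2}>0$ by Lemma~\ref{basic}. Lemma~\ref{rolle} with $\nu=2$ gives an index $j\leq m-2$ with $u\leq D_j\leq m$. If $m=u$, it follows that $F=(1+\mu z)^u$ with $\mu>0$. The first two inequalities then read $\mu^{r_1}\leq1\leq\mu^{r_2}$, so $\mu=1$ and we are done.

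Assume that $m>u$. Then $m\geq r_4-1$, so $a_r>0$ for all $r<r_4$ by Lemma~\ref{basic}. In particular $\binom u{r_3}>0$, that is, $r_3\leq u$. We claim that there are $i<j<l$ with $a_0,\ldots,a_{l+1}>0$ and
$$D_i\geq u,\qquad D_j\leq u,\qquad D_l\geq u.$$
If $r_4\leq u$, then $a_{r_4}>0$ as well, and this is Lemma~\ref{rolle} with $\nu=4$. If $r_4>u$, the same lemma with $\nu=3$ provides $i<j\leq u-2$. We may then take $l=u-1$, since $a_u>0$ and $a_{u+1}\geq0$ give $y_{u-1}\leq1$.

As $D_j<m$, the polynomial $F$ is not a pure power. The claim now contradicts Lemma~\ref{unimodal}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{sets}]
We begin with (3), using only that a nef class has $e_r(\alpha)\geq0$ for all $r$. If $u\geq2$, choose $r_1<r_2<r_3\leq u+1$ in $S$ and apply Theorem~\ref{alternation} with $r_4=u+2$. If $u=1$, then $a_1=1$, $a_2=0$ and $a_3\geq0$, so $F=1+z$ by Lemma~\ref{basic}.

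For (2), the case $2\leq u\leq n-2$ follows directly from Theorem~\ref{alternation}. If $u=1$, then $S=\{1,\ldots,\kappa\}$ and Theorem~\ref{four} applies.

There remains the case $2\leq u=n-1$. Choose $r_1<r_2<r_3$ in $S$. Then $r_2\leq u$, and $a_0,\ldots,a_{r_2}>0$ by Lemma~\ref{basic}. Lemma~\ref{rolle} gives $j\leq r_2-2$ with $D_j\geq n-1$. In other words, the numbers $\mu_i$ attached to $F^{(j)}$, of which there are at most $n-j$, satisfy $\pi_1^2\geq(n-j-1)\pi_2$. If one of them were negative, the positive number $\pi_1$ would be smaller than the sum of the others, and Cauchy-Schwarz would give $\pi_1^2<(n-j-1)\pi_2$. So they are all positive. Hence $e_r(\alpha)\geq0$ for every $r$, and the argument for (3) applies.
\end{proof}

\section{Analytic constructions}

We now work over $\C$. For $\tau$ in the Siegel space $\mathbb{H}_n$, the torus $A_\tau=\C^n/(\tau\Z^n+\Z^n)$ has a principal polarization $\cL$ whose alternating form is, up to sign, $(\tau x+y,\tau x'+y')\mapsto x^ty'-y^tx'$. The map $\varphi$ identifies $\NS(A_\tau)$ with the endomorphisms that are self-adjoint for this form \cite[\S\S5.1, 5.2, 8.1]{BL}. We use a variant of the standard construction of abelian varieties with real multiplication.

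\begin{lemma}\label{orders}
Let $\cO\subseteq M_n(\Z)$ be a subring that is simultaneously diagonalizable over $\R$ and satisfies $\cO=\Q\cO\cap M_n(\Z)$. Then there is a $\tau\in\mathbb{H}_n$ with $\NS(A_\tau)\simeq\End(A_\tau)=\cO$. The class $\alpha$ corresponding to $M\in\cO$ has $P_\alpha=\det(t-M)$, and it is nef if the eigenvalues of $M$ are nonnegative.
\end{lemma}

\begin{proof}
Choose $g\in\mathrm{GL}_n(\R)$ and a partition of the coordinates into blocks such that $g^{-1}(\R\cO)g$ is the algebra of all block scalar matrices. Let $V$ be the space of matrices $gBg^t$, where $B$ is complex, symmetric and block diagonal. Then $V\cap\mathbb{H}_n$ is a nonempty open subset of $V$, and $M\tau=\tau M^t$ for $M\in\cO$ and $\tau\in V$.

For $\tau\in V\cap\mathbb{H}_n$, each $M\in\cO$ is therefore the analytic representation of an endomorphism of $A_\tau$. Its rational representation is $\mathrm{diag}(M^t,M)$, which is self-adjoint and has characteristic polynomial $\det(t-M)^2$. This gives $P_\alpha$. If $H$ is the Hermitian form of $\cL$, then that of $\alpha$ is $H(M\cdot,\cdot)$. It is positive semidefinite when the eigenvalues of $M$ are nonnegative, and then $\alpha$ is nef.

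An integer matrix with $n\times n$ blocks $R_{ij}$ is the rational representation of an endomorphism of $A_\tau$ if and only if
$$(\tau R_{12}+R_{22})\tau=\tau R_{11}+R_{21},$$
and the analytic representation is then $\tau R_{12}+R_{22}$. There are countably many such equations, so we can choose $\tau\in V\cap\mathbb{H}_n$ that satisfies only those that hold identically on $V$. Separating degrees in such an identity, we get $R_{12}=R_{21}=0$ and $(g^{-1}R_{22}g)B=B(g^tR_{11}g^{-t})$ for all $B$. Taking $B=I$ shows that the two matrices in parentheses are equal. Thus $g^{-1}R_{22}g$ commutes with every $B$, so it is block scalar and $R_{22}\in\cO$.
\end{proof}

\begin{corollary}\label{realize}
Let $P\in\Z[t]$ be monic of degree $n$, with only real roots, not all equal. Then $P=P_\alpha$ for a primitive class $\alpha$ on a complex ppav. This class is nef if the roots are nonnegative.
\end{corollary}

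\begin{proof}
Write $P=P_1P_2\cdots$, where $P_j$ is the product of the distinct monic irreducible factors of multiplicity at least $j$. The direct sum $M$ of the companion matrices of the $P_j$ is diagonalizable over $\R$. It has an off-diagonal entry equal to $1$ because $\deg P_1\geq2$. Hence $M$ is primitive in $\cO=\Q[M]\cap M_n(\Z)$, and we apply Lemma~\ref{orders}.
\end{proof}

\begin{proposition}\label{initial}
For every $n$, $u$ and $d\geq2$, Theorem~\ref{auffarth} fails on some complex ppav if only the equations with $r\leq\kappa-1$ are imposed. For $d=1$, it fails if only the equation with $r=1$ is imposed.
\end{proposition}

\begin{proof}
Let $d\geq2$, $v=\min\{n-u,2\}$ and $w=\min\{u,2\}$. According as $(v,w)$ is $(1,1)$, $(2,1)$, $(1,2)$ or $(2,2)$, let $G$ be
$$t(t-d)-1,\qquad t^2(t-d)+1,\qquad t(t-d)^2-1,\qquad t^2(t-d)^2-1.$$
Each of these has only real roots, not all equal. This is clear for the first. The second is negative at $-1$, positive at $0$ and nonpositive at $1$. The third comes from the second by $t\mapsto d-t$ and a change of sign. The fourth is $(t^2-dt-1)(t^2-dt+1)$.

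Now $P=t^{n-u-v}(t-d)^{u-w}G$ differs from $t^{n-u}(t-d)^u$ by a polynomial of degree exactly $n-\kappa$, and we apply Corollary~\ref{realize}. For $d=1$, we use $P=t^{n-u-1}(t-1)^{u-1}(t^2-t-1)$.
\end{proof}

To treat an arbitrary set of indices, we deform $(1+z)^u$ while keeping the chosen coefficients fixed.

\begin{lemma}\label{deform}
Let $v\in\{1,2\}$ and $T\subseteq\{1,\ldots,u+v\}$ with $|T|<\min\{u,2\}+v$. There is a nonzero $R\in\Z[z]$ of degree at most $u+v$, with no terms of degree in $T\cup\{0\}$, such that $F_\epsilon:=(1+z)^u+\epsilon R$ has only real roots for all small $\epsilon>0$. If $v=1$, the coefficients of $F_\epsilon$ are moreover nonnegative.
\end{lemma}

\begin{proof}
After enlarging $T$, we may assume that $|T|=\min\{u,2\}+v-1$. If $u=1$, then $T$ omits exactly one $j\in\{1,\ldots,v+1\}$. We take $R=z$, $z^2$ or $-z^3$ according as $j=1$, $2$ or $3$.

Let $u\geq2$. The polynomial $g(x)=x\prod_{r\in T}(x-r)$ is monic of degree $v+2$, and $g(u+v)\geq0$. Define
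$$R:=(-1)^{v+1}\sum_{r=0}^{u+v}g(r)\binom{u+v}rz^r=(-1)^{v+1}g\Big(z\frac{d}{dz}\Big)(1+z)^{u+v}.$$
The operator $z\frac d{dz}$ sends $(1+z)^j$ to $-j(1+z)^{j-1}+j(1+z)^j$. It follows that $R=(1+z)^{u-2}Q$, where $\deg Q\leq v+2$ and
$$Q(-1)=-\frac{(u+v)!}{(u-2)!}<0.$$
Thus $F_\epsilon=(1+z)^{u-2}G$ with $G=(1+z)^2+\epsilon Q$. For small $\epsilon>0$, the polynomial $G$ is negative at $-1$ and positive at $-2$ and $0$, so it has two roots in $(-2,0)$. If $\deg G\leq3$, all its roots are then real. Otherwise $v=2$ and the leading coefficient of $G$ is $-\epsilon g(u+2)<0$, so $G$ also has roots in $(-\infty,-2)$ and $(0,\infty)$.

If $v=1$, the coefficient of $z^{u+1}$ in $F_\epsilon$ is $\epsilon g(u+1)\geq0$, and the lower coefficients are positive for small $\epsilon$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{sets}]
Suppose that $v\in\{1,2\}$ satisfies $v\leq n-u$, and that $T=S\cap[1,u+v]$ has fewer than $\min\{u,2\}+v$ elements. With $R=\sum R_rz^r$ as in Lemma~\ref{deform}, put
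$$P(t):=t^{u+v}F_{1/d}(-d/t)=t^{u+v}+\sum_{r=1}^{u+v}(-1)^r\Big(\binom urd^r+R_rd^{r-1}\Big)t^{u+v-r}.$$
This is a monic integer polynomial. For large $d$ its roots are real, and they are not all equal because $d^{-u-v}P(dt)$ tends to $t^v(t-1)^u$. If $v=1$ they are nonnegative, since $F_{1/d}$ has nonnegative coefficients.

Corollary~\ref{realize}, applied to $t^{n-u-v}P$, gives a primitive class $\alpha$ on a complex ppav with $\sum e_r(\alpha/d)z^r=F_{1/d}\neq(1+z)^u$. So $\alpha/d$ satisfies the equations indexed by $S$, but it is not $\alpha_X$ for any $X$ of dimension $u$. For large $d$ we also have $e_r(\alpha)>0$ for $r\leq u$, and $\alpha$ is nef if $v=1$. Given $u$, there are finitely many pairs $(v,T)$, so the lower bound on $d$ depends only on $u$.

Taking $v=\min\{n-u,2\}$ proves (1), and taking $v=1$ proves necessity in (3). For (2), let $|S|<\kappa$. If $u+2\notin S$, the class used for (1) satisfies the sign condition. If $u+2\in S$, then $|S\cap[1,u+1]|\leq\kappa-2\leq\min\{u,2\}$, and we use the nef class from (3).
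\end{proof}

\begin{proof}[Proof of Theorem~\ref{forms}(2)]
In Lemma~\ref{orders}, the polarization corresponds to $I$, and the class of $M$ has $(\alpha^2\cdot\cL^{n-2})=(n-2)!\,(\tr(M)^2-\tr(M^2))$. Also, $A_\tau$ is simple if and only if $\Q\cO$ is a field. It is therefore enough to find rings $\cO_1$ and $\cO_2$ as in that lemma, of which only the first spans a field, and an additive isomorphism between them that preserves $I$ and the form $\tr(MM')$.

Let $n\geq4$ be even. Put $u=n/2-1$ and $m=u(n-u)=n^2/4-1$, which is not a square. Let $M_1$ and $M_2$ be the matrices that the proof of Corollary~\ref{realize} attaches to
$$(t^2-m)^{n/2}\qquad\mbox{and}\qquad(t-n+u)^u(t+u)^{n-u}.$$
Each has a quadratic minimal polynomial and an off-diagonal entry $1$, so $\cO_i:=\Q[M_i]\cap M_n(\Z)=\Z I\oplus\Z M_i$. In both cases $\tr(M_i)=0$ and $\tr(M_i^2)=nm$. We send $I$ to $I$ and $M_1$ to $M_2$.

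Let $n$ be odd, and let $K$ be the subfield of degree $n$ of $\Q(\zeta_p)$ for a prime $p\equiv1\pmod n$. It is Galois of odd degree, hence totally real. Since $K\otimes_\Q K\simeq K^n$, the trace forms of the algebras $K$ and $\Q^n$ become isometric over $K$. By Springer's theorem \cite[Chapter VII]{Lam}, quadratic forms that become isometric over an extension of odd degree are already isometric. The identity element has square length $n$ in both algebras, so Witt's extension theorem \cite[Chapter I]{Lam} gives an isometry $\sigma:K\to\Q^n$ with $\sigma(1)=1$.

Let $\Lambda$ be the ring of integers of $K$, and choose an integer $N\geq1$ with $N\sigma(\Lambda)\sigma(\Lambda)\subseteq\sigma(\Lambda)$. Then $\cO_1=\Z+N\Lambda$ and $\cO_2=\sigma(\cO_1)$ are orders in $K$ and $\Q^n$. We embed each in $M_n(\Z)$ by its regular representation, which is diagonalizable over $\R$. If $x\in\Q\cO_i$ has an integral matrix, then $x=x\cdot1\in\cO_i$. So Lemma~\ref{orders} applies, and $\sigma$ is the required isomorphism.
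\end{proof}

We end with two examples, which show that the restrictions in Theorem~\ref{sets} cannot simply be removed.

\begin{example}
Let $n\geq5$ and $u=3$. By Corollary~\ref{realize}, there is a class with
$$P_\alpha=t^{n-3}(t+1)(t^2-4t-1)=t^n-3t^{n-1}-5t^{n-2}-t^{n-3}.$$
It satisfies $e_r(\alpha)=\binom3r$ for every $r\neq2$, while $e_2(\alpha)=-5$. Thus $\{1,3,4,5\}$ is not sufficient, and the sign condition in Theorem~\ref{sets}(2) is needed. For classes with no positivity condition we have found the least size of a sufficient set, but we do not classify all such sets. \qed
\end{example}

\begin{example}
For a fixed small exponent, integrality can make three well-chosen equations enough. Take $(n,u,d)=(5,3,2)$, so that $\kappa=4$. Let $\alpha$ be an integral class on a ppav that satisfies the equations of Theorem~\ref{auffarth} for $r=1,2,4$. Then $P_\alpha=t^2(t-2)^3+at^2+b$ with $a,b\in\Z$, and
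$$P_\alpha'=t\big((t-2)^2(5t-4)+2a\big).$$
The critical values of $(t-2)^2(5t-4)$ are $0$ and $32/25$. Since $P_\alpha'$ has only real roots, we get $0\leq-2a\leq32/25$, and so $a=0$. Now $2$ is a double root of $P'_\alpha$, and $b=0$ by Lemma~\ref{basic}. All five equations therefore hold. This shows that $d_0$ in Theorem~\ref{sets} cannot always be taken to be $2$, in contrast with Proposition~\ref{initial}. \qed
\end{example}

\end{document}
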